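\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\mathrm{Aut}}

\title[Wada-type representations: a short proof]{A short proof of the classification of Wada-type representations of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ito's classification of the endomorphisms of the free group of rank two that solve the free-product Yang-Baxter equation, and hence of Wada's conjecture on braid group actions on free groups. The proof treats two of the three components of the equation as fixed-point conditions. It shows that the third component is redundant, and it finds one non-invertible solution that has to be added to Ito's list.
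\end{abstract}
\maketitle

\section{Introduction}

The braid group $B_n$ $(n\geq 3)$ has generators $\sigma_1,\ldots,\sigma_{n-1}$, subject to
\[ \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\geq 2). \]
We write $F_n$ for the free group on $x_1,\ldots,x_n$, and call the first three generators $x,y,z$. Maps are composed from right to left.

Two reduced words $W=W(x,y)$ and $V=V(x,y)$ determine an endomorphism $\tau$ of $F_2$, with $\tau(x)=W$ and $\tau(y)=V$. They also determine endomorphisms $\tau_1,\ldots,\tau_{n-1}$ of $F_n$, where
\[ \tau_i(x_i)=W(x_i,x_{i+1}),\qquad \tau_i(x_{i+1})=V(x_i,x_{i+1}), \]
and $\tau_i$ fixes the other generators. When $\sigma_i\mapsto\tau_i$ extends to a homomorphism $B_n\to\aut(F_n)$, that homomorphism is called a {\em Wada-type representation}. The model example, $(W,V)=(y,y^{-1}xy)$, is Artin's representation.

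Wada \cite{w} introduced these representations in order to build group invariants of links. He found seven types by a computer search and conjectured that there are no others. Ito \cite{i} proved the conjecture by solving a more general problem, in which $\tau$ need not be invertible. He later treated the invertible case again, by a similar method, as part of a classification of local actions of $B_n$ on $F_n$ \cite{i2}. The related question of which words define a quandle or a biquandle on every group is studied by Bardakov, Nasybullov and Singh \cite{bns}.

The purpose of this note is to give a simpler proof of Ito's theorem in its general form. Following \cite{i}, we call $(W,V)$ a solution of the {\em free-product group-theoretical Yang-Baxter equation} (FGYBE) if
\begin{equation}\label{eqn:ybe}
\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2
\end{equation}
as endomorphisms of $F_3$. Since $\tau_i$ and $\tau_j$ always commute for $|i-j|\geq2$, the Wada-type representations correspond to the solutions for which $\tau$ is invertible. Evaluating (\ref{eqn:ybe}) at $x$, $y$ and $z$ gives three conditions, named [T], [M] and [B] in \cite{i}. Put
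\[ X=\tau_2\tau_1(x)=W(x,W(y,z)),\qquad Z=\tau_1\tau_2(z)=V(V(x,y),z). \]
Because $\tau_2(x)=x$ and $\tau_1(z)=z$, the three conditions read
\[ \text{[T]}\ \ \tau_1(X)=X,\qquad \text{[M]}\ \ \tau_1\tau_2\tau_1(y)=\tau_2\tau_1\tau_2(y),\qquad \text{[B]}\ \ \tau_2(Z)=Z. \]

We use two known symmetries \cite{w,i,i2}. The {\em dual} of $(W,V)$ is the pair $(V(y,x),W(y,x))$. Its maps $\tau_1,\tau_2$ are the conjugates of the original $\tau_2,\tau_1$ by the interchange of $x$ and $z$, so duality exchanges [T] with [B] and preserves [M]. The {\em backward pair} is obtained by reading both words from right to left. This conjugates each $\tau_i$ by the automorphism that inverts all generators, so it preserves each of the three conditions.

Here is the classification, with the numbering of \cite[Theorem 1.1]{i}.

\begin{thm}[Solutions of FGYBE]\label{thm:main}
For reduced words $W,V$ in $x^{\pm1},y^{\pm1}$, the following are equivalent.
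\begin{itemize}
\item[(a)] $(W,V)$ is a solution of FGYBE.
\item[(b)] $(W,V)$ satisfies {\rm [T]} and {\rm [B]}.
\item[(c)] $(W,V)$ or its dual is one of the pairs below, where $s,m\in\Z$.
\end{itemize}
\[
\begin{array}{rl@{\qquad\quad}rl}
(1)&(1,\,x^m) & (7)&(y,\,y^{-m}xy^m)\\
(2)&(1,\,y) & (8)&(y,\,yx^{-1}y)\\
(3)&(1,\,xy) & (9)&(y^{-1},\,x^{-1})\\
(3')&(1,\,yx) & (10)&(y^{-1},\,yxy)\\
(4)&(x,\,x^m) & (11)&(xy^{-1}x^{-1},\,xy^2)\\
(5)&(x,\,y) & (12)&(x^{-1}y^{-1}x,\,y^2x)\\
(6)&(y,\,x^{-1}) & (13)&(y^s,\,x^m)
\end{array}
\]
\end{thm}

This differs in two respects from the statement in the arXiv version of \cite{i}, which is the version we cite throughout. First, we have added (b). Second, the pair $(3')$ and its dual $(xy,1)$ are missing there. They must be included: for $(3')$, both sides of (\ref{eqn:ybe}) send $(x,y,z)$ to $(1,1,zyx)$. The pair is lost in the proof of \cite[Proposition 2.9]{i}, where the relation $V^{a_2}=y^{a_2}$ requires $a_3\neq0$. Since $(3')$ is not invertible, the omission does not affect Wada's conjecture.

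\begin{cor}[Wada's conjecture; Ito \cite{i}]\label{cor:wada}
Up to duality and the replacement of $\tau$ by $\tau^{-1}$, the Wada-type representations are those of the seven types {\rm (5)--(11)}.
\end{cor}

Our proof keeps two intermediate steps of Ito's \cite[Lemma 2.3--Proposition 2.6]{i}: the reduction to $W=x^py^sx^q$, by showing that a second power of $y$ in $W$ would force $V=y$, and a relation of the form $W^pV^j=x^py^j$. To control cancellation in these steps, Ito first shows by a long argument that, outside some exceptional cases, $W$ and $V$ generate a free group of rank two \cite[Lemma 2.2]{i}. In \cite{i2} invertibility plays this role. Our first simplification is that no such input is needed. Since $\tau_1$ {\em fixes} $X$, it cannot cancel any letter $z$ of $X$, whether or not it is injective. The exceptional cases then need no cancellation analysis of their own. Our second simplification is that, after a normalization by exponent sums, the relation $W^pV^j=x^py^j$ determines both words by a count of syllables. This replaces the case-by-case solution of [M] and [B] in \cite[Propositions 2.7 and 2.8]{i}. Comparing exponent sums is a standard device in this subject; see \cite{i2} and \cite[Section 5]{bkszz}.

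\section{Classification}

We use only reduced words and two standard facts about them. A {\em $z$-syllable} of an element of a free group is a maximal non-empty block of letters $z^{\pm1}$ in its reduced word, and similarly for the other generators. For $k\neq0$:
\begin{itemize}
\item[(F1)] if $g^k=h^k$, then $g=h$;
\item[(F2)] $g^k$ has at least as many $z$-syllables as $g$.
\end{itemize}
Indeed, we may take $k>0$. If the reduced word of $g$ is $ucu^{-1}$ with $c$ cyclically reduced, then that of $g^k$ is $uc^ku^{-1}$. The latter determines $u$ and $c$, and it gives back the former when some letters are deleted.

Every $U\in F_3$ has a unique expression
\[ U=g_0z^{k_1}g_1\cdots z^{k_N}g_N \]
with $g_i\in F_2$, all $k_i\neq0$, and $g_i\neq1$ for $0<i<N$. We call $g_0,\ldots,g_N$ the {\em coefficients} of $U$. The next lemma holds for every endomorphism $\tau$ of $F_2$.

\begin{lem}\label{lem:fix}
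If $\tau_1(U)=U$, then $\tau$ fixes every coefficient of $U$.
\end{lem}
\begin{proof}
We have $U=\tau(g_0)z^{k_1}\tau(g_1)\cdots z^{k_N}\tau(g_N)$. If $\tau(g_i)=1$ for some $0<i<N$, then $U$ would have fewer than $N$ $z$-syllables. So this is again an expression of the above kind, and uniqueness gives $\tau(g_i)=g_i$ for all $i$.
\end{proof}

Call an element of $F_2$ {\em mixed} if it is neither a power of $x$ nor a power of $y$.

\begin{lem}\label{lem:shape}
Suppose that $(W,V)$ satisfies {\rm [T]}.
\begin{enumerate}
\item If $W$ is not mixed, then $W=x$ or $W=y^s$ with $s\in\Z$.
\item If $W$ is mixed, then $V\neq y$, and $W=x^py^sx^q$ with $s\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $W=x^k$, then $X=x^k$ and [T] says $k^2=k$. So $W=x$ or $W=y^0$.

(2) Write $W=x^{p_0}y^{s_1}x^{p_1}\cdots y^{s_d}x^{p_d}$, where $y^{s_1},\ldots,y^{s_d}$ $(d\geq1)$ are the $y$-syllables of $W$. Then
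\[ X=x^{p_0}\,W(y,z)^{s_1}\,x^{p_1}\cdots W(y,z)^{s_d}\,x^{p_d}. \]
The factors $W(y,z)^{s_i}$ do not involve $x$, and each has at least $d$ $z$-syllables by (F2). They are separated by non-trivial powers of $x$, so reducing each factor separately gives the reduced word of $X$.

Since $W$ is mixed, some $p_i$ is non-zero. The coefficient of $X$ that contains this $x^{p_i}$ has the form $y^kx^{p_i}y^l$, and $\tau$ fixes it by Lemma \ref{lem:fix}. If $V=y$, this gives $W^{p_i}=x^{p_i}$, so $W=x$ by (F1), which is false. Hence $V\neq y$.

If $d\geq2$, then a non-trivial power $y^k$ stands between the first two $z$-syllables of $W(y,z)^{s_1}$. It is a coefficient of $X$, so $V^k=y^k$ and $V=y$, which we have just excluded. Hence $d=1$.
\end{proof}

We first treat the pairs that contain a mixed word, beginning with a normalization.

\begin{lem}\label{lem:normal}
Suppose that $(W,V)$ satisfies {\rm [T]} and {\rm [B]}, and that $W$ or $V$ is mixed. Then $(W,V)$ or its dual has the form
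\begin{equation}\label{eqn:form}
(x^py^sx^q,\ y^rx^my^{-r}),\qquad s\neq0,\quad (p,q)\neq(0,0).
\end{equation}
\end{lem}
\begin{proof}
By duality we may take $W$ to be mixed. Lemma \ref{lem:shape} gives $V\neq y$ and $W=x^py^sx^q$ with $s\neq0$. Applied to the dual pair, it then gives $V=y^rx^my^t$, where $r=t=0$ unless $V$ is mixed. Now
\begin{equation}\label{eqn:X}
X=x^p(y^pz^sy^q)^sx^q,\qquad \tau_1(X)=W^p(V^pz^sV^q)^sW^q.
\end{equation}
The exponent sums of $y$ in these two elements are $s(p+q)$ and $s(p+q)(1+r+t)$. So [T] implies $(p+q)(r+t)=0$. If $r+t=0$, we are done. Otherwise $V$ is mixed and $q=-p$, so the dual pair $(x^ry^mx^t,\,y^px^sy^{-p})$ has the required form.
\end{proof}

\begin{prop}\label{prop:mixed}
Suppose that $(W,V)$ has the form {\rm (\ref{eqn:form})} and satisfies {\rm [T]}. Then $(W,V)$ or its backward pair is $(x^pyx^{-p},\,x)$ with $p\neq0$, or one of
\[ (xy,\,1),\qquad (x^2y,\,y^{-1}x^{-1}y),\qquad (xyx,\,x^{-1}),\qquad (xy^{-1}x,\,x). \]
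\end{prop}
\begin{proof}
The backward pair satisfies the same hypotheses with $p$ and $q$ exchanged, so we may assume $p\neq0$. By (\ref{eqn:X}), the first coefficient of $X$ is $x^py^j$, where $j=p$ if $s>0$ and $j=-q$ if $s<0$. Lemma \ref{lem:fix} gives
\[ W^pV^j=x^py^j. \]
Comparing the exponent sums of $y$, we find $j=sp$. Therefore
\begin{equation}\label{eqn:s}
\text{either}\quad s=1,\qquad\text{or}\quad s<0\ \text{ and }\ q=|s|\,p.
\end{equation}
Since $W=x^p(y^sx^{p+q})x^{-p}$, the relation becomes
\begin{equation}\label{eqn:key}
V^{sp}=x^p\,(y^sx^{p+q})^{-p}\,y^{sp}.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $p+q=0$.

Here (\ref{eqn:s}) forces $s=1$, and (\ref{eqn:key}) reads $V^p=x^p$. So $(W,V)=(x^pyx^{-p},x)$.

\medskip
\noindent\textbf{Case 2:} $p+q\neq0$.

The element $V^{sp}=y^rx^{msp}y^{-r}$ has at most one $x$-syllable. For $p<0$, the right side of (\ref{eqn:key}) is reduced as written and has $|p|+1\geq2$ of them. So $p>0$, and (\ref{eqn:key}) reduces to
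\begin{equation}\label{eqn:red}
V^{sp}=x^{-q}\,(y^{-s}x^{-p-q})^{p-1}\,y^{s(p-1)}.
\end{equation}
If $q=0$, this word has $p-1$ $x$-syllables. So $p\in\{1,2\}$, and $s=1$ by (\ref{eqn:s}). If $q\neq0$, it has $p$ $x$-syllables, so $p=1$. In that event the same argument applies to the backward pair and gives $q=1$, and then $s=\pm1$ by (\ref{eqn:s}).

Thus $W$ is $xy$, $x^2y$, $xyx$ or $xy^{-1}x$, and (\ref{eqn:red}) reads, respectively,
\[ V=1,\qquad V^2=y^{-1}x^{-2}y,\qquad V=x^{-1},\qquad V^{-1}=x^{-1}. \]
By (F1) these give the four pairs in the statement.
\end{proof}

\begin{prop}\label{prop:check}
The pairs in Proposition \ref{prop:mixed} are solutions of FGYBE.
\end{prop}
\begin{proof}
In each row of the following table, substitution shows that $\tau$ fixes the elements in the second column.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l}
(W,V)&\text{fixed by }\tau&X&Z&P\\ \hline
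(x^pyx^{-p},\,x)&x^py^p&(x^py^p)z(x^py^p)^{-1}&x&x^py^pz^p\\
(xy,\,1)&xy&(xy)z&1&xyz\\
(x^2y,\,y^{-1}x^{-1}y)&xy,\ x^2y^2&(x^2y^2)z&(yz)^{-1}x(yz)&xyz\\
(xyx,\,x^{-1})&xy,\ yx&(xy)z(yx)&x&xyz\\
(xy^{-1}x,\,x)&xy^{-1},\ x^{-1}y&(xy^{-1})z(x^{-1}y)^{-1}&x&xy^{-1}z
\end{array}
\]
If $\tau$ fixes $g(x,y)$, then $\tau_1$ fixes $g(x,y)$ and $z$, while $\tau_2$ fixes $x$ and $g(y,z)$. So the table shows that $\tau_1$ fixes $X$, that $\tau_2$ fixes $Z$, and that both fix the auxiliary element $P$. The two sides of (\ref{eqn:ybe}) therefore agree on $x$, $z$ and $P$. Hence they agree on a non-trivial power of $y$, and by (F1) on $y$.
\end{proof}

It remains to treat the pairs with no mixed word and to compare with the list.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b). We show that (b) implies (c) and that (c) implies (a).

Suppose that $W$ or $V$ is mixed. The duals of the five rows of the table are, in order, (7) with $m=-p\neq0$, $(3')$, (12), (10) and (8). Taking backward pairs adds exactly (3) and (11). Together these are all the listed pairs that contain a mixed word. As the two symmetries commute, (b) implies (c) by Lemma \ref{lem:normal} and Proposition \ref{prop:mixed}, and (c) implies (a) by Proposition \ref{prop:check}.

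Suppose that neither word is mixed. If (b) holds, then Lemma \ref{lem:shape}(1) and its dual show that $W$ is $x$ or $y^s$, and that $V$ is $y$ or $x^m$. Up to duality the pair is thus
\[ (x,x^m),\qquad (x,y)\qquad\text{or}\qquad (y^s,x^m), \]
that is, (4), (5) or (13). These are solutions, since both sides of (\ref{eqn:ybe}) send $(x,y,z)$ to
\[ (x,x^m,x^{m^2}),\qquad (x,y,z)\qquad\text{or}\qquad (z^{s^2},y^{sm},x^{m^2}), \]
respectively. This also covers the remaining entries of the list: (1), (6), (9) and (7) with $m=0$ are instances of (13), and (2) is the dual of (4) with $m=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wada}]
An invertible $\tau$ acts on the abelianization $\Z^2$ with determinant $\pm1$. This excludes (1)--(4) and $(3')$. In (13) it forces $s,m\in\{\pm1\}$, which gives (6), the dual of (6), (7) with $m=0$, or (9).

Conversely, let $(W,V)$ be one of (5)--(12), and let $(W',V')$ be the dual of its backward pair. The endomorphism defined by $(W',V')$ is $\kappa\tau\kappa$, where $\kappa$ is the involution $x\mapsto y^{-1}$, $y\mapsto x^{-1}$. Substitution gives $W'(W,V)=x$ and $V'(W,V)=y$, that is, $(\tau\kappa)^2=\mathrm{id}$. So $\tau$ is invertible, and $\tau^{-1}$ is given by $(W',V')$. In particular (12) is the dual of the inverse of (11), and duality and inversion identify no two of the types (5)--(11).
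\end{proof}

\end{document}
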